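\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\renewcommand{\vec}[1]{\underline{#1}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Weight Distribution of the Yang--Xiong--Ding Cyclic Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Xiong and Ding constructed cyclic codes with any number of zeros and found their weight distributions in three cases. We give a short, self-contained proof of all three results. Each codeword is cut into blocks, the weight of a block is found by counting points of a projective space, and the weight enumerator is obtained by expanding a product. No cyclotomic numbers, Jacobi sums or elliptic curves are needed. The third result is deduced from a more general formula, valid for Gaussian periods of every order.
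\end{abstract}

\begin{IEEEkeywords}
Concatenated codes, cyclic codes, Gaussian periods, weight enumerator.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

We fix a power $q$ of a prime $p$, a positive integer $m$, and a primitive element $\gamma$ of the field $\gf_r$ with $r=q^m$ elements. The trace from $\gf_r$ to $\gf_q$ is written $\tr$. An $[n,\kappa]$ cyclic code over $\gf_q$ is a subspace of $\gf_q^n$ of dimension $\kappa$ that is closed under cyclic shifts. Following \cite{YXD}, we say that it has $t$ \emph{zeros} when its parity-check polynomial is a product of $t$ irreducible factors. The \emph{weight enumerator} of a code $\cC$ is
\[
W_{\cC}(z)=\sum_{c\in\cC}z^{w_H(c)},
\]
where $w_H$ is the Hamming weight. Its coefficients form the \emph{weight distribution} of $\cC$.

Yang, Xiong and Ding \cite{YXD} introduced a class of cyclic codes with $t$ zeros. Two further integers $e$ and $N$, recalled in Section~\ref{sec-codes}, govern their weights. The distribution was obtained in \cite{YXD} when
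\begin{itemize}
\item $t=e$, in terms of the Gaussian periods of order $N$ (Theorems 7 and 9 there);
\item $N=1$ and a certain matrix has any $t$ rows independent (Theorem 19 there);
\item $e=3$, $t=2$ and $N=2$ (Theorem 22 there).
\end{itemize}
The proof writes a weight as a triple character sum and reduces it to Gaussian periods by counting the solutions of a congruence. The frequencies then come from a Vandermonde substitution in the first case, from inclusion--exclusion in the second, and from a case analysis with cyclotomic numbers in the third. Xiong, Li and Ge \cite{XLG} carry out the character sum step more briefly in their work on weight hierarchies. The third case had been treated with elliptic curves in \cite{WTQYX}, and related cases with $e=3$ appear in \cite{Xiong2,Xiong3,Vega15}. Yang, Xia and Xiong \cite{YXX} reached $t=e-1$, $N=2$ by means of Jacobi sums.

The aim of this paper is to derive the three results from one description of the code. Its codewords are obtained from the words of a code $\cD$ of length $e$ over $\gf_r$ by replacing each symbol with a block over $\gf_q$. The weight of a block depends only on the cyclotomic class of its symbol, so $W_{\cC}$ is a sum over $\cD$ of products of $e$ factors. This sum is easy to evaluate when $\cD$ is the whole space ($t=e$), when the factors take only two values ($N=1$), and when $\cD$ is a hyperplane ($t=e-1$). The last evaluation contains the third result above. To our knowledge it has not been recorded for general $N$.

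The tools are classical, and we prove what we use of them. Concatenated descriptions of cyclic codes go back to Berlekamp and Justesen \cite{BJ} and Jensen \cite{Jensen}, and the splitting of the indices modulo $e$ already occurs inside the character sum of \cite{YXD}. Lemma~\ref{lem-block} is the known weight formula for irreducible cyclic codes \cite{BM,DY}. The power formula for $t=e$ is an instance of an interleaving principle; see \cite{HKM,Klove,VH} and, recently, \cite{ZW}. The expansion used for $N=1$ is the one behind Greene's theorem \cite{Greene}, and the one used for $t=e-1$ comes from the proof of the MacWilliams identity \cite[Ch.~5]{MS}. Our contribution is to show that these suffice for all the theorems listed above.

Section~\ref{sec-codes} recalls the codes and cuts them into blocks. Section~\ref{sec-pre} finds the weight of a block. Section~\ref{sec-main} contains the weight distributions, and Section~\ref{sec-conclusion} sums up.

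\section{The codes and their blocks}\label{sec-codes}

We work under the hypotheses of \cite{YXD}.

\medskip
\noindent{\bf The Main Assumptions:} \emph{The integers $e\geqslant t\geqslant2$, $a$ and $\Delta_1,\ldots,\Delta_t$ have the following properties.}
\begin{itemize}
\item[i)] \emph{$r-1$ is divisible by $e$ and does not divide $a$.}
\item[ii)] \emph{The $\Delta_j$ are distinct modulo $e$, and $\gcd(\Delta_2-\Delta_1,\ldots,\Delta_t-\Delta_1,e)=1$.}
\item[iii)] \emph{With $a_j=a+\frac{r-1}{e}\Delta_j$, the minimal polynomials of $\gamma^{-a_1},\ldots,\gamma^{-a_t}$ over $\gf_q$ are distinct and of degree $m$.}
\end{itemize}

\medskip
Put
\[
\delta=\gcd(r-1,a_1,\ldots,a_t),\qquad n=\frac{r-1}{\delta},\qquad N=\gcd\left(\frac{r-1}{q-1},ae\right),
\]
and write $\alpha_j=\gamma^{a_j}$, $\beta=\gamma^{(r-1)/e}$ and $\theta=\gamma^{ae}$. Thus $\alpha_j^n=1$ and $\alpha_j^e=\theta$ for every $j$. For $\vec{x}=(x_1,\ldots,x_t)\in\gf_r^t$ and $i\geqslant0$, let
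\[
y_i=x_1\alpha_1^i+\cdots+x_t\alpha_t^i .
\]
The cyclic code of \cite{YXD} is
\[
\cC=\left\{c(\vec{x})=\big(\tr(y_0),\ldots,\tr(y_{n-1})\big):\vec{x}\in\gf_r^t\right\}.
\]
It has dimension $tm$ for the usual reason. Indeed, $\tr(y_i)=\sum_{j=1}^t\sum_{k=0}^{m-1}x_j^{q^k}(\alpha_j^{q^k})^i$, and by iii) the $tm$ elements $\alpha_j^{q^k}$ are distinct $n$-th roots of unity. By Vandermonde's determinant, $c(\vec{x})=0$ forces $\vec{x}=0$.

Alongside $\cC$ we consider the $\gf_r$-linear code
\[
\cD=\left\{(y_0,\ldots,y_{e-1}):\vec{x}\in\gf_r^t\right\}\subseteq\gf_r^e .
\]

\begin{lemma}\label{lem-split}
The number $\ell=n/e$ is an integer, and $\theta^\ell=1$. For $y\in\gf_r$ define the \emph{block}
\[
b(y)=\big(\tr(y),\tr(y\theta),\ldots,\tr(y\theta^{\ell-1})\big).
\]
Sorting the coordinates by their residue modulo $e$ turns $c(\vec{x})$ into $\big(b(y_0)\,|\cdots|\,b(y_{e-1})\big)$. This gives a bijection from $\cD$ to $\cC$, and $|\cD|=r^t$.
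\end{lemma}

\begin{proof}
We have $\beta^{n(\Delta_j-\Delta_1)}=(\alpha_j/\alpha_1)^n=1$ for all $j$. As $\beta$ has order $e$, Condition ii) gives $e\mid n$, and then $\theta^\ell=\alpha_1^n=1$. From $\alpha_j^e=\theta$ we get $y_{h+ek}=y_h\theta^k$, which is the claim about the coordinates. Hence the bijection $\vec{x}\mapsto c(\vec{x})$ factors through the surjection $\gf_r^t\to\cD$, and both factors are bijections.
\end{proof}

\section{Cyclotomic classes, Gaussian periods and the weight of a block}\label{sec-pre}

Let $\psi(u)=\exp(2\pi\sqrt{-1}\,\tr_{r/p}(u)/p)$, where $\tr_{r/p}$ is the trace from $\gf_r$ to $\gf_p$. The sum $\sum_{v\in\gf_r}\psi(uv)$ equals $r$ for $u=0$ and vanishes otherwise. The \emph{cyclotomic classes} and \emph{Gaussian periods} of order $N$ are
\[
C_i=\gamma^i\langle\gamma^N\rangle,\qquad \eta_i=\sum_{u\in C_i}\psi(u),
\]
with subscripts read modulo $N$. Since $\gf_q^*$ is generated by $\gamma^{(r-1)/(q-1)}$, the definition of $N$ says exactly that
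\begin{equation}\label{eq-C0}
C_0=\langle\theta\rangle\,\gf_q^* .
\end{equation}

\begin{lemma}\label{lem-block}
For $y\in C_i$, the block $b(y)$ has weight
\[
w_i=\frac{q-1}{\delta eq}\,(r-1-N\eta_i).
\]
\end{lemma}

\begin{proof}
Call a coset of $\gf_q^*$ in $\gf_r^*$ a \emph{point}. By (\ref{eq-C0}), $C_i$ is a union of $M=\frac{r-1}{N(q-1)}$ points, which multiplication by $\theta$ permutes in a single cycle. As $\theta^\ell=1$, the sequence $y,y\theta,\ldots,y\theta^{\ell-1}$ visits each of them $\ell/M$ times.

On a point, $\tr$ is either zero or a bijection onto $\gf_q^*$, and $\psi$ accordingly sums to $q-1$ or to $-1$. If $C_i$ contains $\nu$ points of the second kind, then
\[
w_H(b(y))=\frac{\ell}{M}\,\nu=\frac{N(q-1)}{\delta e}\,\nu
\qquad\mbox{and}\qquad
\eta_i=\frac{r-1}{N}-q\nu .
\]
Eliminating $\nu$ gives the formula.
\end{proof}

The only periods whose values we need are those of orders $1$ and $2$.

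\begin{lemma}\label{lem-periods}
If $N=1$, then $\eta_0=-1$. If $N=2$, then $\eta_0$ and $\eta_1$ are the two numbers $(-1\pm\sqrt r)/2$.
\end{lemma}

\begin{proof}
For every $N$ the periods add up to $-1$. Let $N=2$. Since $-1\in\gf_q^*\subseteq C_0$,
\[
|C_0|^2+|C_0|(\eta_0^2+\eta_1^2)=\sum_{v\in\gf_r}\Big(\sum_{u\in C_0}\psi(uv)\Big)^2=r|C_0| .
\]
Thus $\eta_0^2+\eta_1^2=(r+1)/2$, and so $(\eta_0-\eta_1)^2=r$.
\end{proof}

\section{The weight distributions in three cases}\label{sec-main}

Put $f(y)=z^{w_H(b(y))}$. Then $f(0)=1$, and $f=z^{w_i}$ on $C_i$ by Lemma~\ref{lem-block}. Lemma~\ref{lem-split} gives
\begin{equation}\label{eq-main}
W_{\cC}(z)=\sum_{(y_0,\ldots,y_{e-1})\in\cD}f(y_0)f(y_1)\cdots f(y_{e-1}).
\end{equation}
Each subsection below evaluates this sum. We write
\[
P(z)=\sum_{y\in\gf_r}f(y)=1+\frac{r-1}{N}\sum_{i=0}^{N-1}z^{w_i}.
\]

\subsection{The case of $t=e$}

\begin{thm}\label{thm-full}
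Under the Main Assumptions with $t=e$, the $[n,em]$ code $\cC$ has weight enumerator
\[
W_{\cC}(z)=P(z)^e .
\]
If $\eta_0,\ldots,\eta_{N-1}$ take the distinct values $\lambda_1,\ldots,\lambda_\mu$ with multiplicities $\tau_1,\ldots,\tau_\mu$, then the weight distribution is given by Table~\ref{tab-full}, where frequencies of equal weights are to be added. In particular, there are at most $\binom{\mu+e}{e}-1$ nonzero weights.
\end{thm}

\begin{table}[ht]
\caption{Weights and frequencies for $t=e$.}\label{tab-full}
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|}
\hline
Weight & Frequency $\quad(u_j\geqslant0,\ u_0+\cdots+u_\mu=e)$\\ \hline\hline
$\frac{q-1}{\delta eq}\sum_{j=1}^{\mu}u_j(r-1-N\lambda_j)$ &
$\frac{e!}{u_0!\cdots u_\mu!}\left(\frac{r-1}{N}\right)^{e-u_0}\prod_{j=1}^{\mu}\tau_j^{u_j}$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
As $|\cD|=r^e$, we have $\cD=\gf_r^e$, so (\ref{eq-main}) equals $P(z)^e$. Collect the equal terms of $P$ and apply the multinomial theorem. This gives the table, with $\binom{\mu+e}{e}$ choices of $(u_0,\ldots,u_\mu)$, of which the choice $u_0=e$ has weight zero.
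\end{proof}

\begin{rem}
This is \cite[Theorem 9]{YXD}, from which the corollaries in that paper follow by inserting known values of the periods. For $N=1$ it reads $W_{\cC}(z)=(1+(r-1)z^{w})^e$ with $w=\frac{(q-1)r}{\delta eq}$. The nonzero weights are then $uw$ for $1\leqslant u\leqslant e$, with frequencies $\binom eu(r-1)^u$, which is \cite[Theorem 7]{YXD}.
\end{rem}

\begin{exam}
Take $(q,m,e,t)=(7,2,2,2)$ and $a=1$, so that $N=2$ and $\delta=1$. The nonzero blocks have weights $18$ and $24$, and $W_{\cC}(z)=(1+24z^{18}+24z^{24})^2$. This agrees with \cite[Example 11]{YXD}.
\end{exam}

\subsection{The case of $N=1$}

Let $B$ be the $e\times t$ matrix with entries $\beta^{h\Delta_j}$, where $0\leqslant h<e$ and $1\leqslant j\leqslant t$. Then $y_h=\gamma^{ah}(B\vec{x})_h$. When $N=1$, the divisor $e$ of $r-1$ is coprime to $\frac{r-1}{q-1}$ and therefore divides $q-1$. So $B$ has entries in $\gf_q$, and independence of its rows means the same over $\gf_q$ and over $\gf_r$.

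\begin{thm}\label{thm-N1}
Under the Main Assumptions, suppose that $N=1$ and that any $t$ rows of $B$ are linearly independent. Put $w=\frac{(q-1)r}{\delta eq}$. Then the $[n,tm]$ code $\cC$ has exactly $t$ nonzero weights, its minimum distance is $(e-t+1)w$, and its weight distribution is given by Table~\ref{tab-N1}.
\end{thm}

\begin{table}[ht]
\caption{Weights and frequencies for $N=1$.}\label{tab-N1}
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|}
\hline
Weight & Frequency $\quad(1\leqslant u\leqslant t)$\\ \hline\hline
$0$ & $1$\\ \hline
$(e-t+u)w$ & $\binom{e}{t-u}\sum_{k=0}^{u-1}(-1)^k\binom{e-t+u}{k}(r^{u-k}-1)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Put $Z=z^w$. By Lemmas~\ref{lem-block} and~\ref{lem-periods}, $f(y)=Z+(1-Z)[y=0]$, where $[y=0]$ is $1$ if $y=0$ and $0$ otherwise. By the hypothesis on $B$, the number of nonzero words of $\cD$ that vanish at $j$ given positions is $r^{t-j}-1$ for $j\leqslant t$, and $0$ for $j\geqslant t$. Multiplying out the terms of (\ref{eq-main}) that come from nonzero words, we get
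\begin{equation}\label{eq-N1}
W_{\cC}(z)=1+\sum_{j=0}^{t-1}\binom ej(r^{t-j}-1)(1-Z)^jZ^{e-j}.
\end{equation}
The sum involves only the powers $Z^{e-t+u}$ with $1\leqslant u\leqslant t$. The terms contributing to such a power are those with $j=t-u+k$, $0\leqslant k<u$. Each contributes $(-1)^k\binom ej\binom jk(r^{u-k}-1)$, and $\binom ej\binom jk=\binom e{t-u}\binom{e-t+u}k$. This gives the table.

Every listed weight occurs. Indeed, $r^u$ words of $\cD$ vanish at $t-u$ given positions, and at most $er^{u-1}<r^u$ of them vanish at a further position.
\end{proof}

\begin{exam}
Take $(q,m,e,t)=(5,3,4,3)$, $a=1$ and $(\Delta_1,\Delta_2,\Delta_3)=(0,1,2)$. Any three rows of $B$ form an invertible Vandermonde matrix, and $w=25$. Formula (\ref{eq-N1}) gives $1+744z^{50}+61008z^{75}+1891372z^{100}$, as in \cite[Example 21]{YXD}.
\end{exam}

\subsection{The case of $t=e-1$}

Here exactly one residue $\Delta_*$ modulo $e$ is missing from $\Delta_1,\ldots,\Delta_t$. Put $a_*=a+\frac{r-1}{e}\Delta_*$ and
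\[
Q_k(z)=1+\sum_{i=0}^{N-1}\eta_{i+k}\,z^{w_i},
\]
with $k$ read modulo $N$.

\begin{thm}\label{thm-hyper}
Under the Main Assumptions with $t=e-1$, and for every $N$,
\[
W_{\cC}(z)=\frac1r\,P(z)^e+\frac{r-1}{rN}\sum_{k=0}^{N-1}\ \prod_{h=0}^{e-1}Q_{k-ha_*}(z).
\]
\end{thm}

\begin{proof}
Let $\alpha=\gamma^{a_*}$. Each $\alpha_j/\alpha$ is an $e$-th root of unity other than $1$, so $\sum_{h=0}^{e-1}\alpha^{-h}y_h=0$ on $\cD$. As $|\cD|=r^{e-1}$, this equation defines $\cD$. The indicator function of $\cD$ is therefore $\frac1r\sum_{v\in\gf_r}\prod_h\psi(v\alpha^{-h}y_h)$, and (\ref{eq-main}) becomes
\[
W_{\cC}(z)=\frac1r\sum_{v\in\gf_r}\ \prod_{h=0}^{e-1}\ \sum_{y\in\gf_r}f(y)\psi(v\alpha^{-h}y).
\]
The innermost sum is $P(z)$ for $v=0$, and $Q_{k-ha_*}(z)$ for $v\in C_k$.
\end{proof}

\begin{cor}\label{cor-e3}
If $e=3$, $t=2$ and $N=2$, then the $[n,2m]$ code $\cC$ has exactly six nonzero weights and minimum distance $\frac{2(q-1)}{3\delta q}(r-\sqrt r)$. Its weight distribution is given by Table~\ref{tab-e3}.
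\end{cor}

\begin{table}[ht]
\caption{Weights and frequencies for $e=3$, $t=2$, $N=2$.}\label{tab-e3}
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|}
\hline
Weight & Frequency (for each sign)\\ \hline\hline
$0$ & $1$\\ \hline
$\frac{2(q-1)}{3\delta q}(r\pm\sqrt r)$ & $\frac32(r-1)$\\ \hline
$\frac{q-1}{\delta q}(r\pm\sqrt r)$ & $\frac18(r-1)(r-5)$\\ \hline
$\frac{q-1}{3\delta q}(3r\pm\sqrt r)$ & $\frac38(r-1)^2$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By Lemmas~\ref{lem-block} and~\ref{lem-periods}, the nonzero blocks have weights $w_\pm=\frac{q-1}{3\delta q}(r\pm\sqrt r)$. Put $X=z^{w_-}$, $Y=z^{w_+}$, $U=(X+Y)/2$ and $V=(X-Y)/2$. Then $P=1+(r-1)U$, and $Q_0,Q_1$ are $1-U\pm\sqrt r\,V$. Since $N=2$ divides both $3a$ and $r-1$, it divides $3a_*$, so $a_*$ is even. Theorem~\ref{thm-hyper} now gives
\begin{align*}
W_{\cC}(z)&=\tfrac1r\big(1+(r-1)U\big)^3+\tfrac{r-1}{r}\big((1-U)^3+3r(1-U)V^2\big)\\
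&=1+3(r-1)(U^2+V^2)+(r-1)U\big((r-2)U^2-3V^2\big)\\
&=1+\tfrac{3(r-1)}{2}(X^2+Y^2)+\tfrac{(r-1)(r-5)}{8}(X^3+Y^3)+\tfrac{3(r-1)^2}{8}(X^2Y+XY^2),
\end{align*}
which is the table.

It remains to separate the weights. As $3\nmid N$, the prime $3$ divides $r-1$ but not $\frac{r-1}{q-1}$, so $3\mid q-1$. Also $N=2$ forces $q$ odd and $m\geqslant2$. Hence $\sqrt r\geqslant q\geqslant7$. All the frequencies are therefore positive, and $2w_-<2w_+<3w_-$, so the six weights are distinct.
\end{proof}

\begin{rem}
(1) Corollary~\ref{cor-e3} is \cite[Theorem 22]{YXD}. In the table printed there, the last two weights lack the factor $3$ in the denominator. The values above agree with \cite[Example 23]{YXD}.

(2) For $N=2$ and any $t=e-1$, define $U$ and $V$ as above, using $w_\pm=\frac{q-1}{\delta eq}(r\pm\sqrt r)$. Theorem~\ref{thm-hyper} then reads
\[
rW_{\cC}(z)=\big(1+(r-1)U\big)^e+
\begin{cases}
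\frac{r-1}{2}\big((1-U+\sqrt r\,V)^e+(1-U-\sqrt r\,V)^e\big), & a_*\mbox{ even},\\[1mm]
(r-1)\big((1-U)^2-rV^2\big)^{e/2}, & a_*\mbox{ odd}.
\end{cases}
\]
In the second case $e$ is even, because $2\mid ea_*$. This is a closed form for the whole family studied in \cite{YXX}.
\end{rem}

\begin{exam}
Take $(q,m,e,t)=(2,4,3,2)$, $a=1$ and $(\Delta_1,\Delta_2)=(0,1)$. Then $N=3$, $a_*=11$, $(\eta_0,\eta_1,\eta_2)=(-3,1,1)$ and $(w_0,w_1,w_2)=(4,2,2)$. Theorem~\ref{thm-hyper} gives
\begin{align*}
W_{\cC}(z)&=\tfrac1{16}(1+10z^2+5z^4)^3+\tfrac{15}{16}(1+2z^2-3z^4)(1-z^2)^4\\
&=1+15z^4+100z^6+75z^8+60z^{10}+5z^{12}.
\end{align*}
This is the known enumerator of the dual of the binary $[15,7]$ BCH code.
\end{exam}

\section{Conclusions}\label{sec-conclusion}

The weight enumerator of every code of Yang, Xiong and Ding is the sum (\ref{eq-main}) over a code $\cD$ of length $e$. We evaluated it in the following situations:
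\begin{itemize}
\item for $t=e$, where it is the $e$-th power of a single polynomial;
\item for $N=1$, under the independence hypothesis of \cite{YXD}, by multiplying out two-term factors;
\item for $t=e-1$ and every $N$, by one use of the orthogonality of characters.
\end{itemize}
Together these prove all the weight distribution theorems of \cite{YXD}. For $t\leqslant e-2$ and $N\geqslant2$, formula (\ref{eq-main}) still holds, but $\cD$ is cut out by several equations and we do not obtain a closed form.

\end{document}
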